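\documentclass[11pt, letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\KC}{\mathrm{C}}
\newcommand{\cnd}{\mid}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\Tr}{Tr}

\title{Failure of the Ahlswede--K\"orner lemma\\ for Kolmogorov complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct strings $x,y$ of length at most $n$ and a string $z$ such that no condition of complexity $\mathrm{poly}(n)$ reproduces the values $\KC(x\cnd z)$, $\KC(y\cnd z)$, $\KC(x,y\cnd z)$ with logarithmic precision. Thus the algorithmic Ahlswede--K\"orner lemma is false. For triples the error can be $\Omega(\sqrt n)$, even if conditions of length $2^{\Omega(\sqrt n)}$ are allowed. On the other hand, every oracle can be replaced by a condition of length $O(n^22^n)$. These results answer Questions~10 and~4 of Romashchenko, Shen and Zimand~\cite{rsz}.
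\end{abstract}
\tableofcontents
\newpage

\section{Introduction}

The conditional Kolmogorov complexity $\KC(x\cnd z)$ is, roughly speaking, the length of a shortest program that turns $z$ into $x$. The facts about it that we need are listed in Section~\ref{sec:def}; the book~\cite{suv} gives a full account.

A condition $z$ assigns to a pair $(x,y)$ its \emph{conditional profile}
\[ \bigl(\KC(x\cnd z),\ \KC(y\cnd z),\ \KC(x,y\cnd z)\bigr). \]
It seems that only the part of $z$ that concerns $x$ and $y$ can affect these numbers, so that the rest of $z$ could be thrown away. For Shannon entropy this intuition is correct. The Ahlswede--K\"orner lemma~\cite{ak} says that, for long series of independent trials, $z$ can be replaced by a function of $(x,y)$ with almost no change in the conditional entropies. The lemma is one of the main tools for proving non-Shannon information inequalities~\cite{mmrv}.

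Does it hold for individual strings? Muchnik and Romashchenko~\cite{mr} proved it for \emph{stochastic} tuples, that is, for typical elements of simple finite sets. The general case is Question~10 in the list of open problems~\cite{rsz}: given $x,y$ of complexity at most $n$ and an arbitrary $z$, is there a string $z'$ with $\KC(z'\cnd x,y)=O(\log n)$ that gives the same conditional profile as $z$, up to $O(\log n)$?

We show that the answer is negative, even if $z'$ is not required to be simple given $(x,y)$ and is only required to have polynomial complexity.

\begin{theorem}
\label{main}
There is $\varepsilon>0$ such that for all sufficiently large $n$ there exist strings $x,y$ of length at most $n$ and a string $z$ with the following property. Let $g=\varepsilon(\log n)^{7/6}$. For every $z'$ with $\KC(z')\le 2^g$, the conditional profiles of $(x,y)$ given $z$ and given $z'$ differ by more than $g$ in some coordinate.
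\end{theorem}

If $\KC(z'\cnd x,y)=O(\log n)$, then $\KC(z')=O(n)$, which is less than $2^g$. Hence:

\begin{corollary}
The Ahlswede--K\"orner lemma with logarithmic precision fails for pairs of strings.
\end{corollary}

For triples the gap is much larger. The conditional profile of a triple consists of the conditional complexities of its seven nonempty subtuples.

\begin{theorem}
\label{thm:triples}
Theorem~\ref{main} holds for triples of strings with $g=\varepsilon\sqrt n$.
\end{theorem}

Question~4 in~\cite{rsz} asks whether the effect of an infinite oracle on strings of length at most $n$ can be reproduced by a finite condition, and how long the condition must be. It also asks whether polynomial length is enough when only polynomially many strings are tested. Theorem~\ref{thm:triples}, applied to an oracle that holds a self-delimiting encoding of $z$, shows that length $2^{\Omega(\sqrt n)}$ may be needed for seven strings. The next theorem answers the remaining part.

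\begin{theorem}
\label{thm:upper}
For every oracle $X$ and every $n$ there is a string $z$ of length $O(n^22^n)$ such that $\KC(y\cnd z)=\KC^X(y)+O(\log n)$ for all $y$ of length at most $n$. The constants do not depend on $X$, and the bound on the length is optimal up to a factor polynomial in $n$.
\end{theorem}

\subsection*{Related works}
The closest earlier result is the theorem on stochastic tuples~\cite{mr}. We know of no earlier counterexample, for tuples of any size. In~\cite{mr} the lemma serves to show that a random oracle does not help to extract common information from stochastic tuples. Our conditions $z$ are specially chosen, and we do not settle the general question about random oracles (Question~9 in~\cite{rsz}). We also do not claim that the gaps in Theorems~\ref{main} and~\ref{thm:triples} are optimal.

Our rule for starting rounds and our split into past and future follow Milovanov's proof~\cite{mil} that the Halting Problem need not be polynomial-time reducible to the $\KC$-random strings. There, every new simple string is treated as a candidate for the last one and starts a new round. An upper bound on complexity is translated into the existence of many simple extensions. These are split into those enumerated before the candidate, which are known, and those enumerated after it, which are paid for from one global budget. We use analogous steps against all short conditions at once. The fact that a long $z$ can fail to know the last round is the phenomenon behind G\'acs's theorem on the complexity of complexity~\cite{gacs,bs}.

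The combinatorial part uses the reduction of polynomial evaluation to random points of a line~\cite{bf}, the decoding of labels from large Fourier coefficients as in~\cite{has}, and the degree-lowering method of Peluse~\cite{pel} in the form given by Peluse and Prendiville~\cite{pp}. The obstacle that separates pairs from triples resembles the one addressed by Khot's quasi-random PCP~\cite{khot}. We prove all the versions of these tools that we need.

\subsection*{Roadmap}
Section~\ref{sec:overview} explains the underlying game and states the Key Lemma. Section~\ref{sec:def} collects standard facts. Section~\ref{sec:constr} derives Theorems~\ref{main} and~\ref{thm:triples} from the Key Lemma, which is proved in Section~\ref{sec:key}. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} and is independent of the rest. The proof of one analytic lemma is postponed to the Appendix.

\section{Framework of the Proof}
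\label{sec:overview}

The condition $z$ will be a long codeword, $x$ will be a small piece of this codeword, and $y$ will be one symbol of the piece. A condition $z'$ with the same profile would have to make many symbols of $x$ simple. We arrange that this happens for very few pieces.

\subsection{From Profiles to Counting}

\begin{definition}[Scheme]
A \emph{scheme} for length $n$ consists of a prime $q\le 2^{\sqrt n}$, the field $\F=\F_q$, and the following finite objects, all computable from $n$.
\begin{itemize}
\item Sets $P$ of \emph{positions}, $\Omega$ of \emph{shapes} and $J$ of \emph{parameters}. Elements of $P\times\F$ are called \emph{entries}.
\item A nonempty set of \emph{codewords}. A codeword is a string $T$ that names a function $f_T\colon P\to\F$.
\item A set of \emph{challenges}. A challenge $c$ specifies which codewords \emph{meet} it, a map $\pi_c\colon\Omega\times J\to P$, and a set of \emph{views}. A view is a pair $(\omega,v)$ with $\omega\in\Omega$ and $v\colon J\to\F$. Its entry at $\iota\in J$ is $(\pi_c(\omega,\iota),v(\iota))$.
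\end{itemize}
Positions, entries and views are encoded by strings of length at most $n/2$. Several challenges are \emph{compatible} if some codeword meets all of them.
\end{definition}

Given a scheme, put
\[ g=\lfloor(\log q)/700\rfloor,\qquad G=2^{7g}\le q^{0.01}. \]
A set $B$ of entries is \emph{small} if $|B|\le G|P|$. It is \emph{thin} if it has at most $G$ entries at each position. Thin sets are small. A view is \emph{$B$-rich} if its entry at $\iota$ belongs to $B$ for at least $|J|/G$ parameters $\iota$. We will count rich views:
\[ N_c(B)=\frac{\text{the number of $B$-rich views of $c$}}{|\Omega|}. \]

The reason is as follows. If $z'$ imitates a codeword, then the entries that are simple given $z'$ form a small set $B(z')$, and the view $x$ is $B(z')$-rich. If the position of $y$ is included as a third string, then $B(z')$ can be taken thin.

\subsection{The Game: A Heuristic Model}

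\textbf{Alice} issues compatible challenges, one per round, for at most $R$ rounds. Meanwhile \textbf{Bob}, who represents the universal decompressor, enumerates a set $B$ of entries. In each round he scores $N_c(B)$, where $c$ is the current challenge. The graph of a codeword that meets all the challenges would score at least $1$ in every round. Alice wants Bob's total score to be much smaller than $R$.

\paragraph{The Obstacle.}
Bob sees each challenge and can add entries that suit it. Moreover, once he knows all the challenges, he can enumerate the graph of a suitable codeword.

\paragraph{The Resolution.}
As in~\cite{mil}, Alice starts a round whenever a new string of complexity less than $\log R$ appears, so Bob cannot recognize the last round. In each round we split $B$ into its past and its future. Alice knows the past and chooses a challenge for which it is useless. The future parts of different rounds are disjoint, so together they cannot exceed Bob's budget of $G|P|$ entries.

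\subsection{The Key Lemma: Past and Future Entries}

\begin{definition}
\label{def:resist}
A scheme \emph{resists small sets} if it has the following properties.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item \textbf{Completeness.} If $T$ meets $c$, then $(\omega,f_T(\pi_c(\omega,\cdot)))$ is a view of $c$ for every $\omega\in\Omega$.
\item \textbf{Injectivity.} For every $c$, the map $\pi_c(\omega,\cdot)$ is injective for at least half of the shapes $\omega$.
\item \textbf{Future.} For every $c$ and every small $B$,
\[ N_c(B)\le q\,|B|/|P|+q^{-1/2}. \]
\item \textbf{Past.} For every compatible list of fewer than $2q^3$ challenges there is a probability distribution on the challenges that extend it to a compatible list, such that for every small $B$,
\[ \E_c\,N_c(B)\le q^{-1/2}. \]
\end{enumerate}
The scheme \emph{resists thin sets} if the same holds with ``thin'' in place of ``small''.
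\end{definition}

\begin{lemma}[Key Lemma]
\label{lem:key}
For all sufficiently large $n$ there exist
\begin{enumerate}
\item a scheme with $\log q=\Theta(\sqrt n)$ that resists thin sets;
\item a scheme with $\log q=\Theta((\log n)^{7/6})$ that resists small sets.
\end{enumerate}
\end{lemma}

\subsubsection*{Proof Idea of the Key Lemma}
For thin sets, a codeword is a polynomial $T$, a challenge prescribes one value $T(s)=b$, and a view is the restriction of $T$ to a line through $s$. This scheme does not resist small sets: Bob can take a hyperplane with all $q$ values at each of its points. We remove such sets in three steps.
\begin{enumerate}
\item \textbf{Two fields.} The polynomial is defined over a huge extension $\KK$ of $\F$. Lines are replaced by rational curves with parameter in $\F$ and random poles in $\KK$. For sets that are not extremely sparse, the points of such a curve behave as if they were independent.
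\item \textbf{Sharing the point.} The curves do not pass through $s$. They pass through $d+1$ points of a random line through $s$, where $d$ is the degree of $T$.
\item \textbf{Linear encoding.} The values of $T$ are encoded by all their $\F$-linear functionals. Fourier analysis then replaces an arbitrary small set by short lists of labels, and the number of rich views is bounded by a rank computation.
\end{enumerate}

\section{Definitions and Basic Properties}
\label{sec:def}

Fix a universal conditional decompressor $U$ and let $\KC(x\cnd z)=\min\{|p|:U(p,z)=x\}$. With the empty condition we get $\KC(x)$, and with a universal oracle decompressor we get $\KC^X(x)$. Logarithms are binary. We use the following facts from~\cite{suv}. In them $x,y$ have length $O(n)$, and the error terms do not depend on $z$ or on its length.
\begin{itemize}
\item \textbf{Counting.} For an integer $k\ge0$, fewer than $2^k$ strings $x$ satisfy $\KC(x\cnd z)<k$. The true statements of this form can be enumerated.
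\item \textbf{Indexing.} If $x$ belongs to a set of size $M$ that is enumerated by an algorithm given $z$ and $O(\log n)$ further bits, then $\KC(x\cnd z)\le\log M+O(\log n)$. The same holds for oracles.
\item \textbf{Chain rule.} $\KC(x,y\cnd z)=\KC(x\cnd z)+\KC(y\cnd x,z)+O(\log n)$.
\end{itemize}

\subsection*{Combinatorial tools}

\begin{lemma}[Johnson bound]
\label{lem:johnson}
Suppose that $M$ subsets of a set $I$ have size $a\ge1$ each, any two of them share at most $k$ elements, and $a^2\ge2k|I|$. Then $M\le2|I|/a$.
\end{lemma}
\begin{proof}
Apply Cauchy--Schwarz to the sum of the indicator functions. This gives $(Ma)^2\le|I|(Ma+M^2k)\le|I|Ma+(Ma)^2/2$.
\end{proof}

\begin{lemma}
\label{lem:tail}
Let $Z$ be a random subset of $\F$ that contains each fixed $e$-element set with probability at most $p$. If $a\ge2e$ is an integer, then $\Pr[|Z|\ge a]\le(2q/a)^ep$.
\end{lemma}
\begin{proof}
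By Markov's inequality for $\binom{|Z|}{e}$, the probability is at most $p\binom qe/\binom ae\le p\,(q/(a-e))^e$.
\end{proof}

Let $\chi(a)=\exp(2\pi\mathrm{i}a/q)$ for $a\in\F$. For a function $f$ on a finite $\F$-vector space and a linear functional $\xi$, put $\hat f(\xi)=\E_xf(x)\overline{\chi(\xi x)}$. Then $f(x)=\sum_\xi\hat f(\xi)\chi(\xi x)$ and $\sum_\xi|\hat f(\xi)|^2=\E|f|^2$. A function is called \emph{bounded} if its modulus is at most $1$.

If $\KK$ is a finite extension of $\F$ with trace $\Tr\colon\KK\to\F$, then each $\F$-linear functional on $\KK^m$ equals $x\mapsto\Tr\langle\zeta,x\rangle$ for a unique $\zeta\in\KK^m$. A nonzero polynomial of total degree at most $d$ over $\KK$ vanishes at a random point with probability at most $d/|\KK|$ (the Schwartz--Zippel lemma).

\section{Game-Based Construction of the Strings}
\label{sec:constr}

Take a scheme from the Key Lemma: the second one for Theorem~\ref{main}, the first one for Theorem~\ref{thm:triples}. In both cases $g/\log n\to\infty$. Throughout, $n$ is sufficiently large.

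\subsection{Definition of the Challenges}

For a string $z'$ define a set of entries
\begin{align*}
B(z')&=\{y\in P\times\F:\KC(y\cnd z')<\lfloor\log(G|P|)\rfloor\}&&\text{for Theorem~\ref{main}},\\
B(z')&=\{(p,a)\in P\times\F:\KC(a\cnd p,z')<\log G\}&&\text{for Theorem~\ref{thm:triples}}.
\end{align*}
The first set is small and the second is thin. So (S3) and (S4) apply to all subsets of $B(z')$.

\paragraph{Rounds.}
Let $R=2^\rho$ be the power of two with $q^3\le R<2q^3$. Run the enumeration of all upper bounds on complexities. Round $r$ starts when the $r$-th string of complexity less than $\rho$ appears. Let $r^*<R$ be the number of the last round. From $r^*$ and $\rho$ one can list all strings of complexity less than $\rho$ and print a string outside the list. Therefore
\begin{equation}
\label{eq:marker}
\KC(r^*)\ge\rho-O(\log n).
\end{equation}
Let $B_r(z')$ be the part of $B(z')$ enumerated before round $r$ starts, and let $B_{r^*+1}(z')=B(z')$.

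\paragraph{Alice's Move.}
Let $M=2qG$. By (S3), $N_c(B)\le M$ for every $B\subseteq B(z')$. At the start of round $r$ Alice considers all challenges $c_r$ such that $c_1,\dots,c_r$ are compatible. She takes the first one that minimizes the usual multiplicative potential
\[ \Phi_r=\sum_{|z'|\le G}\ \prod_{i=1}^r\Bigl(1+\frac{N_{c_i}(B_i(z'))}{M}\Bigr). \]
Such a challenge exists by (S4), and it is found by a finite search. Thus $c_r$ can be computed from $n$ and $r$ whenever $r\le r^*$.

\subsection{Correctness of the Construction: Accounting}

A triple $(r,\omega,v)$ is \emph{marked by $z'$} if $r\le r^*$ and $(\omega,v)$ is a view of $c_r$ that is rich for the past set $B_r(z')$ or for the future set $B_{r+1}(z')\setminus B_r(z')$.

\begin{lemma}
\label{lem:marked}
If $|z'|\le G$ and $x$ is marked by $z'$, then
\[ \KC(x\cnd z')\le\log(R|\Omega|)-\tfrac12\log q+O(\log n). \]
\end{lemma}

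\begin{proof}
\textbf{Past.} Averaging over the distribution in (S4) shows that $\Phi_r\le\Phi_{r-1}(1+q^{-1/2}/M)$. Also $\Phi_0<2^{G+1}$. Since $2^a\le1+a\le2^{2a}$ for $a\in[0,1]$, we obtain
\[ \sum_{r\le r^*}N_{c_r}(B_r(z'))\le M\log\Phi_{r^*}\le M(G+1)+2Rq^{-1/2}\le3Rq^{-1/2}. \]

\textbf{Future.} The future sets are disjoint subsets of $B(z')$. By (S3),
\[ \sum_{r\le r^*}N_{c_r}\bigl(B_{r+1}(z')\setminus B_r(z')\bigr)\le qG+Rq^{-1/2}\le2Rq^{-1/2}. \]

So at most $5R|\Omega|q^{-1/2}$ triples are marked. They can be enumerated given $z'$ and $n$. Indeed, the future set of the current round only grows, and we output a triple as soon as its view becomes rich.
\end{proof}

\subsection{The Choice of the Strings}

\begin{lemma}
\label{lem:choice}
There exist a codeword $T$ that meets $c_1,\dots,c_{r^*}$, a shape $\omega$ with $\pi_{c_{r^*}}(\omega,\cdot)$ injective, and a parameter $\iota$ such that
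\[ \KC(r^*,\omega,\iota\cnd T)\ge\log(R|\Omega||J|)-O(\log n). \]
\end{lemma}

\begin{proof}
Let $\kappa\le\rho$ be a positive integer. Call a round $r\le r^*$ \emph{spoiled} if, for every $T$ that meets $c_1,\dots,c_r$, at least half of the pairs $(\omega,\iota)$ satisfy
\begin{equation}
\label{eq:spoiled}
\KC(r,\omega,\iota\cnd T)<\log(R|\Omega||J|)-\kappa.
\end{equation}
The spoiled rounds can be enumerated given $n$ and $\kappa$. Some codeword $T$ meets all the challenges, and for this $T$ at most $2^{1-\kappa}R|\Omega||J|$ triples satisfy~\eqref{eq:spoiled}. Hence at most $2^{2-\kappa}R$ rounds are spoiled, and each of them has complexity at most $\rho-\kappa+O(\log n)$.

By~\eqref{eq:marker}, round $r^*$ is not spoiled for a suitable $\kappa=O(\log n)$. So for some $T$ that meets all the challenges, more than half of the pairs violate~\eqref{eq:spoiled} with $r=r^*$. By (S2), for one of these pairs the map $\pi_{c_{r^*}}(\omega,\cdot)$ is injective.
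\end{proof}

Put $v=f_T(\pi_{c_{r^*}}(\omega,\cdot))$. By (S1), $(\omega,v)$ is a view of $c_{r^*}$. Define
\[ z=T,\qquad x=(r^*,\omega,v),\qquad p=\pi_{c_{r^*}}(\omega,\iota),\qquad y=(p,v(\iota)). \]
The strings $x,y,p$ have length at most $n$. Write $A=\log(R|\Omega|)$. Given $z$ and $n$, we can compute $x$ from $(r^*,\omega)$, and $y$ from $p$. Given $x$ and $n$, the entry $y$ and the parameter $\iota$ determine each other. Together with Lemma~\ref{lem:choice}, this gives, up to $O(\log n)$,
\begin{equation}
\label{eq:profile}
\KC(x\cnd z)=A,\qquad\KC(x,y\cnd z)=A+\log|J|,\qquad\KC(y\cnd z)=\KC(p\cnd z)\le\log|P|.
\end{equation}

\subsection{Proof of Theorems~\ref{main} and~\ref{thm:triples}}

We use the pair $(x,y)$ for Theorem~\ref{main} and the triple $(x,y,p)$ for Theorem~\ref{thm:triples}. Suppose that some $z''$ with $\KC(z'')\le2^g$ gives the same conditional profile as $z$ up to $g$.

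Let $z'$ be the first description of $z''$ of length $\KC(z'')$ that is found by running all such descriptions in parallel. Then $\KC(z''\cnd z')=O(1)$ and $\KC(z'\cnd z'')\le g+O(1)$. Therefore $|z'|\le G$, and the profiles given $z$ and given $z'$ differ by at most $3g$.

\paragraph{1. The entry $y$ belongs to $B(z')$.}
For pairs, \eqref{eq:profile} gives $\KC(y\cnd z')\le\log|P|+3g+O(\log n)$. For triples, \eqref{eq:profile} and the chain rule give
\[ \KC(v(\iota)\cnd p,z')=\KC(y\cnd z')-\KC(p\cnd z')+O(\log n)\le6g+O(\log n). \]
In both cases $y\in B(z')$, because $\log G=7g$.

\paragraph{2. The string $x$ is marked by $z'$.}
By~\eqref{eq:profile} and the chain rule,
\[ \KC(y\cnd x,z')\ge\log|J|-6g-O(\log n). \]
The entries of $(\omega,v)$ that belong to $B(z')$ can be enumerated given $x$, $z'$ and $n$, and $y$ is one of them. So there are at least $2|J|/G$ such entries. At least half of them lie in the past set of round $r^*$, or at least half lie in its future set. In either case $x$ is marked.

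\paragraph{Conclusion.}
Lemma~\ref{lem:marked} gives $\KC(x\cnd z')\le A-350g+O(\log n)$, whereas~\eqref{eq:profile} gives $\KC(x\cnd z')\ge A-3g-O(\log n)$. This is a contradiction. Since $g=\Theta(\log q)$, both theorems follow. \qed

\section{Proof of the Key Lemma}
\label{sec:key}

The first subsection proves Item~1 and can be read as a model for the rest of the section, which proves Item~2. All inequalities are claimed for sufficiently large $n$.

\subsection{Thin Sets}

Let $q$ be the least prime above $2^{\sqrt n/10}$, and let $m=\lceil3\log q\rceil+1$. Put $P=\Omega=\F^m$ and $J=\F\setminus\{0\}$. Codewords are the multilinear polynomials $T$ in $m$ variables, and $f_T=T$.

A challenge is a pair $(s,b)\in\F^m\times\F$, and $T$ meets it if $T(s)=b$. Its position map is $(w,\tau)\mapsto s+\tau w$. Its views are the pairs $(w,v)$, where $v$ is a polynomial of degree at most $m$ with $v(0)=b$. A view takes at most $(2m+1)\lceil\log q\rceil\le n/2$ bits. Properties (S1) and (S2) are clear.

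Let $B$ be thin. For fixed $s,w$ consider
\[ I_w=\{(\tau,a)\in J\times\F:(s+\tau w,a)\in B\}. \]
We have $|I_w|\le qG$ and $\E_w|I_w|=|J||B|/|P|$. If $(w,v)$ is $B$-rich, then the graph of $v$ contains $\lceil|J|/G\rceil$ points of $I_w$. Two different graphs share at most $m$ points. By Lemma~\ref{lem:johnson}, there are at most $2G|I_w|/|J|$ such polynomials, for all values of $b$ together. Hence
\[ \sum_{b\in\F}N_{(s,b)}(B)\le2G|B|/|P|\le2G^2. \]
This implies (S3).

For (S4), note that the codewords form a space of dimension $2^m\ge2q^3$. So some nonzero codeword $T_0$ vanishes at the points of all earlier challenges. Take $s$ with $T_0(s)\ne0$. Then every $b$ gives a compatible list, and for uniform $b$ the expectation of $N_{(s,b)}(B)$ is at most $2G^2/q\le q^{-1/2}$. \qed

\subsection{The Scheme for Small Sets}

\paragraph{Parameters.}
For an integer $d$ put
\[ t=120d,\qquad k=t+2d,\qquad j=6k,\qquad e_0=20(jk+1). \]
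Choose the largest $d$ with $4^{e_0^3}\le n^{1/10}$. Then $d=\Theta((\log n)^{1/6})$. Let $m=\lfloor\sqrt n\rfloor$, and let $q$ be the least prime above $m^{d/4}$. Then $\log q=\Theta((\log n)^{7/6})$ and $m^d\ge2q^3$. Let $\KK$ be the extension of $\F$ of degree $\lfloor n^{1/4}\rfloor$.

A quantity is \emph{negligible} if it is at most $q^{-n^{\delta}}$ for an absolute constant $\delta>0$. For example, $1/|\KK|$ is negligible. A negligible quantity stays negligible when multiplied by $q^{\mathrm{poly}(d)}$.

\paragraph{Codewords and Challenges.}
Let $V=(\KK^m)^d$. A codeword is a polynomial $T\colon V\to\KK$ that is affine in each of the $d$ blocks of $m$ variables. Codewords form a $\KK$-space of dimension $(m+1)^d$. Put
\[ P=V^{d+1}\times\KK^{d+1},\qquad f_T(p_0,\dots,p_d,\sigma_0,\dots,\sigma_d)=\Tr\sum_{l=0}^d\sigma_lT(p_l). \]
Thus an entry consists of a \emph{base point} $\bp\in V^{d+1}$ and a vector of the $\F$-space $E=\KK^{d+1}\times\F$.

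A challenge is a triple $c=(s,\theta,b)\in V\times(\KK\setminus\F)\times\KK$, and $T$ meets it if $T(s)=b$. Let $\lambda_0,\dots,\lambda_d$ be the Lagrange basis polynomials for the nodes $0,\dots,d\in\F$. For $w\in V$ put $a_l=s+(l-\theta)w$. Every codeword has total degree at most $d$, so
\begin{equation}
\label{eq:share}
T(s)=\sum_{l=0}^d\lambda_l(\theta)\,T(a_l).
\end{equation}

\paragraph{Curves.}
A \emph{random curve with center $a\in V$} is obtained as follows. For each block $\nu=1,\dots,d$ choose $\beta_\nu,\beta'_\nu\in\KK^m$ and $\gamma_\nu,\gamma'_\nu\in\KK\setminus\F$ uniformly and independently. The curve $p\colon\F\to V$ and its \emph{denominator} $D$ are
\[ p(\tau)_\nu=a_\nu+\frac{\beta_\nu}{\gamma_\nu+\tau}+\frac{\beta'_\nu}{(\gamma_\nu+\tau)(\gamma'_\nu+\tau)},\qquad D(\tau)=\prod_{\nu=1}^d(\gamma_\nu+\tau)(\gamma'_\nu+\tau). \]
For a codeword $T$, the product $D(\tau)T(p(\tau))$ is a polynomial in $\tau$ of degree at most $2d$. Its coefficient of $\tau^{2d}$ is $T(a)$.

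To choose a random \emph{base curve} for the challenge $c$, take a uniform $w\in V$ and then independent random curves $p_0,\dots,p_d$ with centers $a_0,\dots,a_d$. Denote their denominators by $D_0,\dots,D_d$, and put $\bp(\tau)=(p_0(\tau),\dots,p_d(\tau))$. Each center $a_l$ is uniform in $V$, since $\theta\ne l$. Each point $\bp(\tau)$ is uniform in $V^{d+1}$.

\paragraph{Sections.}
Fix a base curve. A \emph{section} is a tuple $Y=(D_0Q_0,\dots,D_dQ_d,v)$ with $Q_l\in\KK[\tau]$ and $v\in\F[\tau]$. For $\tau\in\F$ its value $Y(\tau)$ lies in $E$. We need three $\F$-spaces of sections, $S^-\subseteq S_c\subseteq S^+$:
\begin{itemize}
\item $S^-$ is defined by $\deg Q_l<t$ for all $l$ and $\deg v<k$;
\item $S^+$ is defined by $\deg Q_l\le t$ for all $l$ and $\deg v\le k$;
\item $S_c$ consists of the sections in $S^+$ whose top coefficients satisfy, for some $\sigma\in\KK$,
\[ [\tau^t]Q_l=\lambda_l(\theta)\sigma\quad(l=0,\dots,d),\qquad[\tau^k]v=\Tr(\sigma b). \]
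\end{itemize}
The element $\sigma$ is unique, because $\sum_l\lambda_l(\theta)=1$.

\paragraph{Views.}
A view of $c$ is given by the data of a base curve and $j$ sections $Y_1,\dots,Y_j\in S_c$. Its shape consists of $w$, of all $\beta,\beta',\gamma,\gamma'$, and, for each section, of $\sigma$ and the $t$ lower coefficients of each $Q_l$. So the set of shapes does not depend on $c$.

Put $J=\F\times\F^j$. Define a linear map $A_\tau\colon\F^j\to E$ by $A_\tau u=\sum_iu_iY_i(\tau)$. The entry of the view at $(\tau,u)$ is
\[ (\bp(\tau),A_\tau u). \]
The position of this entry depends only on $c$, the shape and $(\tau,u)$; this defines $\pi_c$. Views and entries take $\mathrm{poly}(d)\cdot m\log|\KK|\le n/2$ bits.

Each shape has exactly $q^{jk}$ views. Therefore
\begin{equation}
\label{eq:prob}
N_c(B)=q^{jk}\cdot\Pr[\text{a random view of $c$ is $B$-rich}],
\end{equation}
where a random view consists of a random base curve and $j$ independent uniform elements of $S_c$. The denominators have no roots in $\F$, so a section in $S^-$ can take arbitrary values at any $t$ points. Hence, for a fixed base curve, \emph{the maps $A_\tau$ are uniformly distributed and $t$-wise independent}.

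\paragraph{Verification of (S1).}
Let $T(s)=b$, and let $Q_0,\dots,Q_d$ and $\sigma$ be as in the definition of $S_c$. For $\tau\in\F$ put
\[ v(\tau)=\Tr\sum_lQ_l(\tau)D_l(\tau)T(p_l(\tau)). \]
This is a polynomial over $\F$ of degree at most $k$. By~\eqref{eq:share}, its coefficient of $\tau^k$ is $\Tr(\sigma b)$, so it completes $(D_lQ_l)_l$ to a section in $S_c$. Do this for all $j$ sections. Since $f_T$ is $\F$-linear in $(\sigma_0,\dots,\sigma_d)$, the resulting view agrees with $f_T$.

\paragraph{Verification of (S2).}
For $\tau\ne\tau'$ the difference $p_0(\tau)-p_0(\tau')$ is uniform in $V$. For $u\ne u'$ the difference $A_\tau u-A_\tau u'$ is uniform in $E$. So two given parameters have the same position with probability at most $1/|\KK|$, and $|J|^2/|\KK|$ is negligible.

\subsection{Mixing Along Base Curves}

Two points of a random curve are independent, but a large number of them are not. The following lemma says that if linear functionals cannot detect the dependence, then no product of bounded functions can. Its proof is in the Appendix.

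\begin{lemma}[Mixing Lemma]
\label{lem:mixing}
Let $V_0,V_1$ be finite $\F$-spaces and $e\ge2$. Suppose that a random variable $\omega$ with finitely many values determines \emph{tags} $\sigma_1,\dots,\sigma_e$ and linear maps $L_1,\dots,L_e\colon V_1\to V_0$ such that:
\begin{enumerate}
\item all differences $L_i-L_{i'}$ with $i\ne i'$ are surjective;
\item whenever each $\zeta_i$ is a linear functional on $V_0$ chosen as a function of $\sigma_i$ alone,
\[ \Pr\Bigl[\sum_i\zeta_i=0,\ \ \sum_i\zeta_iL_i=0,\ \ \text{and some }\zeta_i\ne0\Bigr]\le\epsilon. \]
\end{enumerate}
Let $\alpha,\alpha_1,\dots,\alpha_e\in V_0$ and $\beta\in V_1$ be uniform and independent of each other and of $\omega$. Then for all bounded functions $F_i$,
\[ \Bigl|\E\prod_iF_i(\sigma_i,\alpha+L_i\beta)-\E\prod_iF_i(\sigma_i,\alpha_i)\Bigr|\le32e\cdot\epsilon^{4^{-e^3}}. \]
\end{lemma}

By the choice of $d$, the right-hand side is negligible if $e\le e_0$ and $\epsilon\le|\KK|^{-1/(4e)}$.

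\begin{lemma}
\label{lem:curves}
Fix a challenge and distinct $\tau_1,\dots,\tau_e\in\F$, and choose a random base curve.
\begin{enumerate}
\item If $2\le e\le e_0$ and $F_i$ are bounded functions on $V^{d+1}$, then $\E\prod_iF_i(\bp(\tau_i))$ differs negligibly from $\prod_i\E F_i$.
\item If $e=2d+1$, then for every $l$ and all functions $\eta_i\colon V^{d+1}\to\KK$ the following event has negligible probability:
\[ \sum_{i=1}^eD_l(\tau_i)\,\eta_i(\bp(\tau_i))=0\quad\text{and}\quad\eta_1(\bp(\tau_1))\ne0. \]
\end{enumerate}
\end{lemma}

\begin{proof}
The rational functions $1/(\gamma+\tau_i)$ of $\gamma$ are linearly independent. So, for fixed $\zeta_1,\dots,\zeta_e\in V$ that are not all zero and for uniform $\gamma_1,\dots,\gamma_d\in\KK\setminus\F$,
\begin{equation}
\label{eq:poles}
\Pr\Bigl[\sum_i\frac{\zeta_{i,\nu}}{\gamma_\nu+\tau_i}=0\text{ for all }\nu\Bigr]\le\frac{2e}{|\KK|}.
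\end{equation}

\textbf{Item 1.} First consider one random curve $p$ with a fixed center $a$, and also fix the values $\gamma_\nu$. The point $p(\tau_i)$ is then a fixed bijective image of the point with blocks $\beta_\nu+\beta'_\nu/(\gamma'_\nu+\tau_i)$. Apply the Mixing Lemma to these points, with constant tags and $\omega=(\gamma'_\nu)_\nu$. Its first hypothesis is clear, and the second follows from~\eqref{eq:poles}. Thus, in the expectation of a product of bounded functions, we may replace $p(\tau_1),\dots,p(\tau_e)$ by independent uniform points, with negligible error.

Given $w$, the curves $p_0,\dots,p_d$ are independent and have fixed centers. Making the replacement for one curve at a time proves Item~1.

\textbf{Item 2.} Take an independent uniform $\sigma\in\KK$ and define the tags $\sigma_i=\sigma D_l(\tau_i)$. The probability in question equals
\begin{equation}
\label{eq:char}
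\E\Bigl[\mathbf 1[\eta_1(\bp(\tau_1))\ne0]\prod_i\chi\bigl(\Tr(\sigma_i\eta_i(\bp(\tau_i)))\bigr)\Bigr].
\end{equation}
Condition on $w$, $\sigma$ and the data of the curve $p_l$. As in Item~1, replace the points of all the other curves by independent uniform points, and then fix those points. What remains is a product of bounded functions of $(\sigma_i,p_l(\tau_i))$. We apply the Mixing Lemma to it. The role of $\alpha$ is played by the center $a_l$, the role of $\beta$ by the vectors $\beta_\nu,\beta'_\nu$ of $p_l$, and $\omega$ consists of $\sigma$ and the values $\gamma_\nu,\gamma'_\nu$ of $p_l$. The first hypothesis is clear.

To check the second one, note that the $e=2d+1$ tags determine the polynomial $\sigma D_l$. If it is nonzero, it arises from at most $(2d)!$ values of $\omega$. So each nonzero vector of tags has probability at most $e!\,|\KK|^{-e}$. Consequently,
\begin{equation}
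\label{eq:tags}
\Pr[(\sigma_1,\dots,\sigma_e)\in Z]\le\frac1{|\KK|}+e!\,\frac{|Z|}{|\KK|^e}\qquad\text{for every }Z\subseteq\KK^e.
\end{equation}
Call a value of the function $\zeta_i$ \emph{popular} if it is taken on at least $|\KK|^{1-1/(2e)}$ tags. For independent uniform tags, the probability that $\sum_i\zeta_i=0$ and a given $\zeta_i$ is unpopular is at most $|\KK|^{-1/(2e)}$; to see this, fix the other tags. On the other hand, there are at most $|\KK|^{1/2}$ tuples of popular values. By~\eqref{eq:poles}, each nonzero tuple satisfies $\sum_i\zeta_iL_i=0$ with probability at most $2e/|\KK|$. So the second hypothesis holds with
\[ \epsilon=|\KK|^{-1}+e\cdot e!\,|\KK|^{-1/(2e)}+2e|\KK|^{-1/2}\le|\KK|^{-1/(4e)}. \]

Hence, with negligible error, all the points $\bp(\tau_i)$ in~\eqref{eq:char} may be replaced by uniform points independent of everything else. After that, \eqref{eq:char} is the probability that $\sum_iD_l(\tau_i)\eta_i=0$ and $\eta_1\ne0$, where the values $\eta_i$ are independent of $D_l$. By~\eqref{eq:tags} applied to a hyperplane, it is at most $(1+e!)/|\KK|$.
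\end{proof}

\subsection{From Sets to Labels}

A linear map $A\colon\F^j\to E$ is \emph{dense} for a set $H\subseteq E$ if $Au\in H$ for at least a $1/(2G)$ fraction of all $u$. If $H$ is a hyperplane, a random map is dense with probability $q^{-j}$. We show that for any sparse $H$, the dense maps that are not explained by a few hyperplanes are much rarer than that.

\begin{lemma}[Label Lemma]
\label{lem:labels}
Let $H\subseteq E$ have density $\delta\le q^{-0.9}$. There is a list of at most $q^{1.4}\delta\le\sqrt q$ nonzero linear functionals on $E$, called \emph{labels}, such that for a uniformly random linear map $A\colon\F^j\to E$,
\[ \Pr[\text{$A$ is dense for $H$, and $\xi A\ne0$ for every label $\xi$}]\le q^{-31j/30}. \]
\end{lemma}

\begin{proof}
Let $\Xi$ contain one representative of each class of proportional nonzero functionals. For $\xi\in\Xi$ put $W(\xi)=\sum_{a\in\F\setminus\{0\}}|\widehat{\mathbf 1_H}(a\xi)|$. By Cauchy--Schwarz and Parseval's identity,
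\[ \sum_{\xi\in\Xi}W(\xi)^2\le q\delta\le q^{0.1}. \]
Declare $\xi\in\Xi$ a label if $W(\xi)\ge q^{-0.2}$. There are at most $q^{1.4}\delta$ labels.

Remove from the Fourier expansion of $\mathbf 1_H$ the constant term and all multiples of labels. The resulting function $f$ is real, has mean zero, and satisfies $|f|\le1+q^{0.3}\le\sqrt q$. If $\xi A\ne0$ for every label, then $\E_uf(Au)=\Pr_u[Au\in H]-\delta$. If $A$ is also dense, this is at least $q^{-0.05}$.

Let $r=j/3$, an even number. We bound
\[ \E_A\bigl(\E_uf(Au)\bigr)^r=\E_{u_1,\dots,u_r}\,\E_A\prod_if(Au_i) \]
according to the space of linear relations among $u_1,\dots,u_r$.
\begin{itemize}
\item If there are no relations, the inner expectation is zero.
\item A given nonzero $a\in\F^r$ is a relation with probability $q^{-j}$. If it spans all the relations, the inner expectation is $\sum_\xi\prod_i\hat f(a_i\xi)$, where $\xi$ ranges over all functionals. Summing absolute values over $a$, we see that this case contributes at most
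\[ q^{-j}\cdot q\sum_{\xi\in\Xi\text{ not a label}}W(\xi)^r\le q^{-j+1.5-0.2r}. \]
\item Two independent relations exist with probability at most $q^{2r-2j}$. This case contributes at most $q^{2.5r-2j}=q^{-j-0.5r}$.
\end{itemize}
By Markov's inequality, the required probability is at most $2q^{-j+1.5-0.15r}\le q^{-j-0.1r}=q^{-31j/30}$.
\end{proof}

\subsection{Independence of Labels}

From now on fix a small set $B$. For a base point $\bp$, let $B_\bp=\{a\in E:(\bp,a)\in B\}$, and let $\delta_\bp$ be the density of $B_\bp$ in $E$. Then
\[ \E_\bp\,\delta_\bp=\frac{|B|}{q|P|}\le\frac Gq. \]
Call $\bp$ \emph{heavy} if $\delta_\bp>q^{-0.9}$. The fraction of heavy points is at most $Gq^{-0.1}$. Every other base point receives the labels of $B_\bp$ from Lemma~\ref{lem:labels}. Heavy points have no labels. The labels depend only on $B$.

Given a base curve, an \emph{incidence} is a pair $(\tau,\xi)$, where $\xi$ is a label of $\bp(\tau)$. It defines the linear functional $Y\mapsto\xi(Y(\tau))$ on sections. For every challenge, the set $I$ of incidences satisfies
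\begin{equation}
\label{eq:inc}
|I|\le q^{1.5},\qquad\E|I|\le q^{1.4}|B|/|P|.
\end{equation}
Several incidences are \emph{separated} if their values of $\tau$ are pairwise distinct. A base curve is \emph{good} if any $k$ separated incidences are linearly independent on $S^-$, and any $k+1$ separated incidences are linearly independent on $S^+$.

\begin{lemma}
\label{lem:good}
For every challenge, a random base curve is good except with negligible probability.
\end{lemma}

\begin{proof}
We treat $S^-$; for $S^+$ replace $k,t$ by $k+1,t+1$. Suppose that separated incidences $(\tau_i,\xi_i)$ satisfy
\[ \sum_{i=1}^k\kappa_i\,\xi_i(Y(\tau_i))=0\quad\text{for all }Y\in S^-, \]
where $\kappa_i\in\F$ and, after renumbering, $\kappa_1\ne0$. Write $\xi_i(\sigma_0,\dots,\sigma_d,a)=\Tr\sum_l\xi_{i,l}\sigma_l+\xi_i'a$.

Take the section with all $Q_l=0$ and $v=\prod_{i>1}(\tau-\tau_i)$. It shows that $\xi'_1=0$. Since $\xi_1\ne0$, we have $\xi_{1,l}\ne0$ for some $l$.

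Next, let $Q=\prod_{i>2d+1}(\tau-\tau_i)$, which has degree $t-1$. Take the sections in which $Q_l$ is an arbitrary $\KK$-multiple of $Q$ and all other components vanish. They show that
\[ \sum_{i=1}^{2d+1}D_l(\tau_i)\cdot\kappa_iQ(\tau_i)\xi_{i,l}=0, \]
and the first term is nonzero.

Number the labels of every base point, padding the lists with zero functionals to length $\lfloor\sqrt q\rfloor$. Fix $l$, all $\tau_i$ and $\kappa_i$, and the numbers of the labels $\xi_i$. Then $\kappa_iQ(\tau_i)\xi_{i,l}$ is a fixed function of $\bp(\tau_i)$, and the event above has negligible probability by Item~2 of Lemma~\ref{lem:curves}. There are only $q^{O(k)}$ choices to sum over.
\end{proof}

On $S_c$ itself, $k+1$ separated incidences can be dependent. This happens, for instance, when $B$ is the graph of a codeword that meets $c$. The next lemma shows that $B$ must know the challenge to achieve this.

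\begin{lemma}
\label{lem:unpredictable}
Choose a challenge $c$ uniformly, and then a random base curve. Except with negligible probability, any $k+1$ separated incidences are linearly independent on $S_c$.
\end{lemma}

\begin{proof}
We have $a_l=a_0+lw$ with $a_0=s-\theta w$. Since $s$ is uniform, the base curve is independent of $(\theta,b)$. By Lemma~\ref{lem:good} we may fix a good base curve. This also fixes $I$, $S^-$ and $S^+$.

Consider a nontrivial linear combination of $k+1$ separated incidences. It is nonzero on $S^+$. If it is to vanish on $S_c$, it must vanish on $S^-$. In that case, on $S^+$ it has the form
\[ \Tr\sum_l\mu_l[\tau^t]Q_l+\kappa[\tau^k]v, \]
where $\mu_l\in\KK$ and $\kappa\in\F$ are not all zero. It vanishes on $S_c$ exactly when
\[ \sum_l\mu_l\lambda_l(\theta)+\kappa b=0. \]
If $\kappa\ne0$, this has probability $1/|\KK|$. If $\kappa=0$, it has probability at most $2d/|\KK|$, because $\sum_l\mu_l\lambda_l$ is a nonzero polynomial of degree at most $d$. It remains to sum over the $q^{O(k)}$ combinations.
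\end{proof}

\subsection{Counting Rich Views}

Fix a challenge $c$ and consider a random view. If it is $B$-rich, then $A_\tau$ is dense for $B_{\bp(\tau)}$ for at least $q/(2G)$ values of $\tau$. Put $q_0=\lceil q/(6G)\rceil$. Then one of the following three situations occurs for at least $q_0$ values of $\tau$.

\paragraph{Case 1: The point $\bp(\tau)$ is heavy.}
Apply Lemma~\ref{lem:tail} and Item~1 of Lemma~\ref{lem:curves} with $e=e_0$. Up to a negligible term, the probability of this case is at most
\[ (12G\cdot Gq^{-0.1})^{e_0}\le q^{-e_0/20}=q^{-jk-1}. \]

\paragraph{Case 2: The point $\bp(\tau)$ is not heavy, $A_\tau$ is dense, and $\xi A_\tau\ne0$ for all labels $\xi$ of $\bp(\tau)$.}
Fix the base curve. The maps $A_\tau$ are uniform and $t$-wise independent. By Lemmas~\ref{lem:tail} and~\ref{lem:labels}, the probability of this case is at most
\[ (12G)^tq^{-31jt/30}\le q^{t-jk-2dj}\le q^{-jk-1}. \]

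\paragraph{Case 3: $\xi A_\tau=0$ for some label $\xi$ of $\bp(\tau)$.}
By Lemma~\ref{lem:good} we may fix a good base curve. Regard incidences as functionals on $S_c$. Let $Z$ be the span of the incidences that vanish on all of $Y_1,\dots,Y_j$. It contains $q_0>k$ separated incidences, so $\dim Z\ge k$.

If $\dim Z\ge k+1$, then some $k+1$ linearly independent incidences vanish on all $j$ sections. This has probability at most
\[ |I|^{k+1}q^{-j(k+1)}\le q^{-jk+1.5(k+1)-6k}\le q^{-jk-1}. \]

Call a space of functionals on $S_c$ \emph{full} if it has dimension $k$ and contains $q_0$ separated incidences. If $\dim Z=k$, then $Z$ is full. A given full space vanishes on all $j$ sections with probability $q^{-jk}$.

\paragraph{The Number of Full Spaces.}
Let $\mathrm{Full}$ be the number of full spaces if the base curve is good, and $0$ otherwise. By~\eqref{eq:prob} and the three cases,
\begin{equation}
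\label{eq:final}
N_c(B)\le4/q+\E\,\mathrm{Full}.
\end{equation}
Choose $q_0$ separated incidences in each full space. For a good curve, any $k$ of them span that space. Hence the sets chosen for two different spaces share fewer than $k$ incidences. Since $q_0^2\ge2kq^{1.5}$, Lemma~\ref{lem:johnson} gives
\[ \mathrm{Full}\le2|I|/q_0\le12G|I|/q\le q. \]

\paragraph{Verification of (S3).}
By~\eqref{eq:inc}, $\E\,\mathrm{Full}\le12Gq^{0.4}|B|/|P|\le q|B|/|P|$. Now (S3) follows from~\eqref{eq:final}.

\paragraph{Verification of (S4).}
First let $c$ be uniform. By Lemma~\ref{lem:unpredictable}, there are no full spaces except with negligible probability. So~\eqref{eq:final} gives $\E_cN_c(B)\le5/q$.

Now consider a compatible list of fewer than $2q^3$ challenges. Choose $s$ and $\theta$ uniformly, choose $T$ uniformly among the codewords that meet the list, and put $b=T(s)$. The challenge $(s,\theta,b)$ extends the list to a compatible one, and its distribution does not depend on $B$.

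Since $(m+1)^d\ge2q^3$, some nonzero codeword $T_0$ vanishes at the points of all challenges in the list. For every $s$ with $T_0(s)\ne0$, the value $b$ is uniform in $\KK$. By the Schwartz--Zippel lemma, our distribution is within statistical distance $d/|\KK|$ of the uniform one. As $N_c(B)\le q^{jk}$ always, we get $\E_cN_c(B)\le6/q\le q^{-1/2}$.

This completes the proof of the Key Lemma. \qed

\section{Exponentially Long Conditions Suffice}
\label{sec:upper}

Here we prove Theorem~\ref{thm:upper}. We may assume that $n$ is large. A \emph{fact} is a pair $(y,k)$ with $|y|\le n$ and $0\le k\le2n$. Let $N=O(n2^n)$ be the number of facts. Denote by $\mathcal E(z)$ the set of facts with $\KC(y\cnd z)\le k$, and by $\mathcal E(X)$ the set of facts with $\KC^X(y)\le k$. Each of these sets has fewer than $2^{k+1}$ facts with a given $k$. So it suffices to find $z$ such that two fixed algorithms, both knowing $n$, enumerate $\mathcal E(z)$ from $X$ and $\mathcal E(X)$ from $z$.

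\paragraph{The Tree.}
Let $Q$ be the power of two with $N<Q\le2N$. Given $n$, we enumerate a finite tree that does not depend on $X$. Each node has a \emph{pool} of strings and two sets of facts, called \emph{told} and \emph{seen}. At the root both sets are empty, and the pool consists of all strings of length $(4N+2)\log Q=O(n^22^n)$.

When a node with a pool of size $L$ is created, we select $N+1$ disjoint parts of the pool, each of size $L/Q$. One part is assigned to each fact. The strings of the remaining part are the \emph{residents} of the node. There are two kinds of children. Each child inherits the two sets of facts, with one addition.
\begin{itemize}
\item For every fact that is not yet told, we create at once a child in which it is told. The pool of this child consists of $L/Q^2$ strings from the part assigned to the fact.
\item We wait until some fact that is not yet seen appears in $\mathcal E(z)$ for $L/Q^2$ residents $z$. The first time this happens, we create the \emph{late child}. In it this fact is seen, and its pool consists of these residents.
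\end{itemize}
The depth is at most $2N$, so every pool has size at least $Q^2$. Siblings have disjoint pools. The facts seen at a node belong to $\mathcal E(z)$ for every $z$ in its pool.

\paragraph{The Path of the Oracle.}
Given $X$, start at the root and enumerate both the tree and $\mathcal E(X)$. Whenever the current node has a late child, or some fact of $\mathcal E(X)$ is found that is not told at it, move to the corresponding child. The walk eventually stays at some node. This node has no late child, and its told facts are exactly $\mathcal E(X)$.

Each fact that is not seen at this node lies in $\mathcal E(z)$ for less than a $1/Q$ fraction of the residents. Since $N<Q$, there is a resident $z$ for which $\mathcal E(z)$ is exactly the set of seen facts. So the walk enumerates $\mathcal E(z)$ from $X$. Conversely, $z$ lies only in the pools of this node and of its ancestors. Listing the facts told at all nodes whose pools contain $z$, we enumerate $\mathcal E(X)$ from $z$.

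\paragraph{Optimality.}
Suppose that conditions of length at most $L$ always give precision $c\log n$. Let the oracle be a set of $M=\lfloor2^n/n^{c'}\rfloor$ strings of length $n$, where $c'$ is large compared with $c$. For the corresponding $z$, this set is contained in $\{y\in\{0,1\}^n:\KC(y\cnd z)<n-1\}$. The latter set has fewer than $2^{n-1}$ elements, so it contains at most a $2^{-M}$ fraction of all $M$-element sets. Hence $L+1\ge M$. \qed

\appendix

\section{Omitted Proofs}

\subsection*{Proof of Lemma~\ref{lem:mixing}}

The argument follows the degree-lowering method of~\cite{pel,pp}, with the tags carried along. Notation introduced here is local to this proof.

\paragraph{Gowers norms.}
For a function $f$ on $V_0$ put $\Delta_{h_1}f(x)=f(x+h_1)\overline{f(x)}$. For $h=(h_1,\dots,h_r)\in V_0^r$ put $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_r}$ and $\Sigma h=h_1+\dots+h_r$. The Gowers norms are defined by $\|f\|_{U^r}^{2^r}=\E_{x,h}\Delta_hf(x)$. In particular, $\|f\|_{U^1}=|\E f|$ and $\|f\|_{U^2}^4=\sum_\zeta|\hat f(\zeta)|^4$.

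For $h^0,h^1\in V_0^r$ and $u\in\{0,1\}^r$, write $h^u=(h_1^{u_1},\dots,h_r^{u_r})$ and $|u|=\sum_iu_i$. Let $\mathcal C$ denote complex conjugation. Suppose that $r\ge1$ and that each $b_i$ is bounded and does not depend on $h_i$. Then $r$ applications of Cauchy--Schwarz give the standard box inequality
\begin{equation}
\label{eq:box}
\Bigl|\E_h\Psi(h)\prod_{i=1}^rb_i(h)\Bigr|^{2^r}\le\E_{h^0,h^1}\prod_u\mathcal C^{|u|}\Psi(h^u).
\end{equation}
Taking $\Psi(h)=f(x+\Sigma h)$ and averaging over $x$, we get
\begin{equation}
\label{eq:gowers}
\Bigl|\E_{x,h}f(x+\Sigma h)\prod_{i=1}^rb_i(x,h)\Bigr|\le\|f\|_{U^r}.
\end{equation}

\paragraph{Step 1: Control by a Gowers norm.}
Let $\Lambda(F_1,\dots,F_e)=\E\prod_iF_i(\sigma_i,\alpha+L_i\beta)$. We claim that for bounded functions and every $l$,
\begin{equation}
\label{eq:control}
|\Lambda(F_1,\dots,F_e)|\le\E\,\|F_l(\sigma_l,\cdot)\|_{U^{e-1}}.
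\end{equation}
Fix $\omega$. For $i\ne l$ let $R_i$ be a linear right inverse of $L_l-L_i$. Substitute
\[ \Bigl(\alpha-\sum_{i\ne l}L_iR_ih_i,\ \ \beta+\sum_{i\ne l}R_ih_i\Bigr) \]
for $(\alpha,\beta)$, and average over all $h_i\in V_0$. The argument of $F_l$ is shifted by $\Sigma h$, while the argument of $F_i$ does not depend on $h_i$. Now~\eqref{eq:control} follows from~\eqref{eq:gowers}, applied for each fixed $\beta$.

\paragraph{Step 2: The induction.}
For $0\le l\le e$, let $\epsilon_l\le1$ be the supremum of $|\Lambda(F_1,\dots,F_e)|$ over bounded functions such that:
\begin{itemize}
\item for every $i>l$ and every tag $\sigma$, the function $F_i(\sigma,\cdot)$ is a scalar multiple of a character;
\item for some $i$, the function $F_i(\sigma,\cdot)$ has mean zero for every $\sigma$.
\end{itemize}
If all the functions are multiples of characters $\chi(\zeta_ix)$, then the average over $\alpha,\beta$ vanishes unless $\sum_i\zeta_i=0$ and $\sum_i\zeta_iL_i=0$. Hence $\epsilon_0\le\epsilon$. We will prove that
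\begin{equation}
\label{eq:induction}
\epsilon_l\le4\,\epsilon_{l-1}^{\,4^{-e^2}}.
\end{equation}
This gives $\epsilon_e\le16\,\epsilon^{4^{-e^3}}$. Replacing one function $F_i(\sigma,x)$ by its mean over $x$ changes $\Lambda$ by at most $2\epsilon_e$. After $e$ such replacements we obtain the lemma.

\paragraph{Step 3: The dual function.}
Fix $l\ge1$ and functions as in the definition of $\epsilon_l$. Write $\sigma$ for $\sigma_l$, and put
\[ f_{\omega,\beta}(x)=\prod_{i\ne l}F_i\bigl(\sigma_i,x+(L_i-L_l)\beta\bigr),\qquad\mathcal D_\sigma(x)=\E[f_{\omega,\beta}(x)\mid\sigma]. \]
Let $\mu_\sigma=\E_x\mathcal D_\sigma(x)$ and $\varphi_\sigma=(\mathcal D_\sigma-\mu_\sigma)/2$. The function $\varphi_\sigma$ is bounded and has mean zero. Put $\Gamma_s=\E\|\varphi_\sigma\|_{U^s}$, so that $\Gamma_1=0$. We have
\[ \Lambda=\E_{\sigma,x}F_l(\sigma,x)\mathcal D_\sigma(x)=\E_{\sigma,x}F_l(\sigma,x)\mu_\sigma+2\,\E_{\sigma,x}F_l(\sigma,x)\varphi_\sigma(x). \]
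The first term is the value of $\Lambda$ with $F_l$ replaced by its mean over $x$. It is zero if $F_l$ has mean zero, and otherwise its modulus is at most $\epsilon_{l-1}$. Next, $2\,\E|\varphi_\sigma(x)|^2$ is the value of $\Lambda$ with $F_l$ replaced by $\overline\varphi$. By~\eqref{eq:control} it is at most $\Gamma_{e-1}$. Therefore
\begin{equation}
\label{eq:dual}
|\Lambda|\le\epsilon_{l-1}+\sqrt{2\Gamma_{e-1}}.
\end{equation}

\paragraph{Step 4: Lowering the degree.}
We show that for $s\ge2$,
\begin{equation}
\label{eq:lower}
\Gamma_s\le2\,(\Gamma_{s-1}+\epsilon_{l-1})^{4^{-s}}.
\end{equation}
Let $r=s-2$ and $\eta=\Gamma_s^{2^s}/2$. For $h\in V_0^r$, let $\zeta_\sigma(h)$ be a functional at which the Fourier coefficient of $\Delta_h\varphi_\sigma$ has the largest modulus. Denote this modulus by $a(\sigma,h)$. Then
\[ \E\,a(\sigma,h)\ge\E\,\|\Delta_h\varphi_\sigma\|_{U^2}^4=\E\,\|\varphi_\sigma\|_{U^s}^{2^s}\ge2\eta. \]
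Let $H=\{(\sigma,h):a(\sigma,h)\ge\eta\}$. Choosing phases, we find a bounded function $b$ supported on $H$ such that
\[ \E_{\sigma,h,x}\,b(\sigma,h)\,\Delta_h\varphi_\sigma(x)\,\overline{\chi(\zeta_\sigma(h)x)}\ge\eta. \]

The product $\Delta_h\varphi_\sigma(x)$ contains the factor $\varphi_\sigma(x+\Sigma h)$, and each of its other factors is independent of some $h_i$. Expand this one factor by the definition of $\varphi_\sigma$. The average keeps modulus at least $\eta$ when the factor is replaced by $f(x+\Sigma h)$, for one of the two choices $f=f_{\omega,\beta}$ and $f=\mu_\sigma$. Apply~\eqref{eq:box} for fixed $\omega,\beta,x$, and then Jensen's inequality; for $r=0$ no inequality is needed. We get
\[ \eta^{2^r}\le\Bigl|\E_{\omega,\beta,x,h^0,h^1}\ \overline{\chi(\psi x)}\prod_u\mathcal C^{|u|}\bigl(b(\sigma,h^u)f(x+\Sigma h^u)\bigr)\Bigr|,\qquad\psi=\sum_u(-1)^{|u|}\zeta_\sigma(h^u). \]

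Fix $h^0,h^1$, so that $\psi$ depends only on $\sigma$, and consider the contribution of the event $\psi\ne0$. If $f=\mu_\sigma$, it is zero. If $f=f_{\omega,\beta}$, it equals $\Lambda(F'_1,\dots,F'_e)$, where
\[ F'_i(\sigma_i,x)=\prod_u\mathcal C^{|u|}F_i(\sigma_i,x+\Sigma h^u)\quad(i\ne l),\qquad F'_l(\sigma,x)=\mathbf 1[\psi\ne0]\,\overline{\chi(\psi x)}\prod_u\mathcal C^{|u|}b(\sigma,h^u). \]
For $i\ge l$ these functions are multiples of characters, and $F'_l$ has mean zero. So the contribution has modulus at most $\epsilon_{l-1}$. Consequently,
\[ \Pr\bigl[(\sigma,h^0)\in H\text{ and }\psi=0\bigr]\ge\eta^{2^r}-\epsilon_{l-1}. \]

On this event $\zeta_\sigma(h^0)$ equals $\zeta'=-\sum_{u\ne0}(-1)^{|u|}\zeta_\sigma(h^u)$. Hence, with $h'$ uniform in $V_0$,
\[ \eta^2(\eta^{2^r}-\epsilon_{l-1})\le\E\,\bigl|\widehat{\Delta_{h^0}\varphi_\sigma}(\zeta')\bigr|^2=\E_{\sigma,h^1}\,\E_{x,h^0,h'}\,\Delta_{h'}\Delta_{h^0}\varphi_\sigma(x)\,\overline{\chi(\zeta'h')}. \]
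Each summand of $\zeta'$ is independent of some coordinate of $h^0$. So in the inner average, every factor except $\varphi_\sigma(x+\Sigma h^0+h')$ is independent of one of the $s-1$ variables $h^0_1,\dots,h^0_r,h'$. By~\eqref{eq:gowers}, the right-hand side is at most $\Gamma_{s-1}$.

Thus $\eta^{2^r+2}\le\Gamma_{s-1}+\epsilon_{l-1}$. Since $2^r+2\le2^s$ and $1\ge\eta\ge(\Gamma_s/2)^{2^s}$, we obtain~\eqref{eq:lower}.

\paragraph{Conclusion.}
Starting from $\Gamma_1=0$, inequality~\eqref{eq:lower} gives by induction $\Gamma_s\le3\,\epsilon_{l-1}^{\,4^{-(2+\dots+s)}}$. Substituting this bound for $s=e-1$ into~\eqref{eq:dual} proves~\eqref{eq:induction}. \qed

\end{document}
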